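\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Vanishing cycles of elementary birational cobordisms}
\author{Claude}
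\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary birational cobordism is mirror to a circuit potential $W$ with values in $\C^*$. Kerr computed the $n$-unfolded Fukaya-Seidel category of $W$ for $n$ less than the volume of the circuit. We compute it for every $n$, and show that Kerr's description holds exactly when $n$ is at most the volume. We then determine the full, undirected $A_\infty$-category of vanishing cycles in a fiber of $W$, for all weights and over any field. Its split-closed derived category consists of the perfect complexes on the toric boundary which are supported on the exceptional locus.
\end{abstract}

\maketitle

\section{Introduction}

The steps of a toric minimal model program split semi-orthogonal components off the derived category of coherent sheaves \cite{kawamata,bfk}. Diemer, Katzarkov and Kerr conjectured that these components are mirror to the pieces into which the mirror potential breaks under a suitable degeneration \cite[Conjecture~3.22]{dkk}. For a step whose center is a point, both sides are governed by a vector $\mathbf a\in\Z^{d+2}$ with nonzero entries and sum zero. On the $B$-side, $\mathbf a$ defines a toric stack $X$ containing a weighted projective space $E$, which is contracted or flipped. On the $A$-side, it defines a circuit potential $W$ from the $d$-dimensional pair of pants to $\C^*$. This function has a single critical point. Winding its vanishing path around the origin produces a sequence of Lagrangian spheres $L_k$, $k\in\Z$, in a fiber $F$.

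The directed $A_\infty$-category on $L_0,\dots,L_{n-1}$ generates the $n$-unfolded Fukaya-Seidel category of $W$. Kerr \cite[Theorem~3]{kerr} computed it when $n<V$, where the volume $V$ is the sum of the positive entries of $\mathbf a$. In that range it is a truncation of a free graded-commutative algebra $R$, with no higher products. This leaves open what happens for larger $n$. It also leaves open the structure of the morphisms from $L_j$ to $L_k$ with $j\geq k$, which the directed category discards.

Our main result, Theorem~\ref{thm:A}, settles both questions for $d\geq2$ (for $d=1$ the fiber is a finite set). We identify the directed category on all of the $L_k$ with one defined by an explicit differential graded Clifford algebra $C$. It agrees with Kerr's for $n\leq V$ and differs from it for every $n>V$. When $\mathbf a$ has at least three negative entries, it is not even formal for $n>V$. We then pass from the directed category to the full one. If $D\subset X$ is the toric boundary, the result is an equivalence
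\begin{equation}\label{eq:intro}
D^\pi\langle L_k : k\in\Z\rangle\;\cong\;\Perf_E(D),\qquad L_k\mapsto \cO_E(k)\otimes^{\mathbf L}\cO_D .
\end{equation}
The left side is the subcategory of the split-closed Fukaya category of $F$ generated by the $L_k$, and the right side consists of perfect complexes supported on $E\cap D$. Under \eqref{eq:intro}, passing from a thimble to its boundary is mirror to restricting from $X$ to $D$. We treat one elementary cobordism at a time. The assembly of the components conjectured in \cite{dkk}, and centers of positive dimension, are not addressed.

Before \cite{kerr}, directed categories had been computed for weighted projective planes \cite{ako} and projective spaces \cite{fu}. Undirected categories of vanishing cycles are known in special cases, such as the mirrors of $\PP^3$ \cite{quartic} and of log Calabi-Yau surfaces \cite{hk}. Gammage and Shende \cite{gs} identified the wrapped Fukaya category of a very affine hypersurface with coherent sheaves on a toric boundary. Building on this, Shende represented line bundles by Lagrangian spheres \cite{shende}, which is close to the case $E=X$ of \eqref{eq:intro}, and \v{S}penko and Van den Bergh constructed monodromy actions \cite{svdb}. Mirrors of toric wall crossings have also been studied by varying skeleta and stops \cite{zhou,bhh}. To our knowledge, these works do not identify the vanishing cycles of a general circuit. Our proof uses neither them nor Kerr's theorem.

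We start by iterating Kerr's fiber product construction \cite[Proposition~8]{kerr}. Away from a divisor, this writes $W$ as a product of $d$ one-dimensional circuit potentials. All the thimbles then become products of arcs at once, and their Floer theory reduces to algebras familiar from \cite{aaeko}. We restore the divisor by counting intersections with it and grading by first homology, following \cite{quartic,sheridan}. The resulting deformation is governed by the product of the coordinates, as in mirror symmetry for the pair of pants \cite{sheridan,lp}. Finally, we recover the undirected category as a quotient of the directed one, in the manner of \cite{az}. The geometric input for this last step is that vanishing cycles transported on opposite sides of the critical values drift apart in an abelian cover.

The paper is organized as follows. Section~\ref{sec:B} introduces $C$ and relates it to sheaves on $D$. Section~\ref{sec:circuit} states the main theorem and its corollaries. Section~\ref{sec:product} sets up the product decomposition, Section~\ref{sec:1d} treats a single factor, and Section~\ref{sec:discs} counts discs in arbitrary dimension. The proof is completed in Section~\ref{sec:proof}.

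\section{$B$-model}\label{sec:B}

\subsection{Categorical preliminaries}

Throughout, $\K$ is an arbitrary field and our conventions are those of \cite{seidel}. Suppose the objects of an $A_\infty$-category $\cG$ are indexed by $\Z$. The \textbf{directed subcategory} $\cG^\to$ keeps the morphisms from the $j$-th object to the $k$-th for $j<k$, has only multiples of the identity for $j=k$, and has none for $j>k$. It comes with a tautological functor to $\cG$. Its full subcategory on the indices $0,\dots,n-1$ is written $\cG^\to_n$.

Similarly, let $A=\bigoplus_{w\geq0}A_w$ be a DG algebra with an additional grading by weight and $A_0=\K$. Then $A^\to$ is the directed category with objects $O_k$ and $\hom(O_j,O_k)=A_{k-j}$. Quasi-isomorphisms of directed categories are required to respect the indices.

Fix $d\geq2$ and $\mathbf a=(a_0,\dots,a_{d+1})\in\Z^{d+2}$ with
\[
a_0,\dots,a_p>0,\qquad a_{p+1},\dots,a_{d+1}<0,\qquad \textstyle\sum_i a_i=0 .
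\]
Put $q=d-p$ and $b_v=a_0+\dots+a_v$. Thus $b_v>0$ for $0\leq v\leq d$, $V=b_p$ and $b_d=-a_{d+1}$. Let $S=\K[x_0,\dots,x_p]$, where $x_i$ has degree $0$ and weight $a_i$, and let $f=x_0\cdots x_p$. Kerr's algebra is
\[
R=S\otimes\Lambda(\theta_{p+1},\dots,\theta_{d+1}),\qquad \wt(\theta_v)=-a_v,
\]
with zero differential. We give $\theta_v$ degree $1$ for $v\leq d$, and $\theta_{d+1}$ degree $-1$. These are the degrees determined by our volume form below; the odd degrees are normalized differently in \cite{kerr}.

\begin{definition}
The DG algebra $C$ is generated by $S$, by elements $y_{p+1},\dots,y_{d+1}$ of degree $0$, and by elements $\theta_v$, $\xi_v$ of degrees $1$, $-1$ for $p<v\leq d$. The weights of $y_v,\theta_v,\xi_v$ are $b_{v-1},-a_v,b_v$. The $x_i$ and $y_v$ are central. The odd generators square to zero, and those with different indices anticommute. The remaining relations and the differential are
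\[
y_{p+1}=f,\qquad y_{d+1}=0,\qquad \theta_v\xi_v+\xi_v\theta_v=y_v,\qquad \partial\xi_v=y_{v+1},
\]
with $\partial$ zero on the other generators. We also set $y_v=x_0\cdots x_{v-1}$ for $1\leq v\leq p$.
\end{definition}

\begin{lemma}\label{lem:HC}
If $q=0$, then $C=S/(f)$. If $q>0$, then $H(C)$ is a free $S$-module with basis the ordered products of distinct elements among $\theta_{p+1},\dots,\theta_d,\xi_d$. If $q\geq2$, then $H(C)\cong R$ as algebras.
\end{lemma}

\begin{proof}
The first statement is immediate. For $q>0$, $C$ is a Clifford algebra over $S[y_{p+2},\dots,y_d]$, and is free on the monomials $\theta_I\xi_J$. As a complex, it is therefore the tensor product of $S\otimes\Lambda(\theta_{p+1},\dots,\theta_d,\xi_d)$ with the complexes $\K[y_{v+1}]\otimes\Lambda(\xi_v)$ for $p<v<d$. Each of the latter has cohomology $\K$. For $q\geq2$, the anticommutator of $\theta_d$ and $\xi_d$ is the boundary $\partial\xi_{d-1}$.
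\end{proof}

\begin{proposition}\label{prop:sharp}
The categories $C^\to_n$ and $R^\to_n$ are quasi-isomorphic if and only if $n\leq V$.
\end{proposition}

\begin{proof}
Define $C\to R/(f)$ by preserving $x_i$ and $\theta_v$, sending $\xi_d$ to $\theta_{d+1}$ if $q>0$, and sending the remaining generators to zero. By Lemma~\ref{lem:HC} this is a quasi-isomorphism in weights less than $V$, where $R/(f)=R$.

Now suppose that $n>V$ and that a quasi-isomorphism exists. Use it to transport the module $\bigoplus_{k<n}S_k$, on which the $\theta_v$ act by zero. We obtain a DG $C$-module $N=\bigoplus_{0\leq k<n}N_k$ whose cohomology lies in degree $0$, is generated in weight $0$, and satisfies $\dim H(N)_k=\dim S_k$. Odd classes act by zero on $H(N)$, so it is a cyclic $S$-module. Comparing dimensions in weight $V$ shows that $f$ acts nontrivially. For $q=0$ this is already absurd.

For $q>0$, give $N[t_{p+1},\dots,t_d]$ the differential $\partial'=\partial+\sum t_v\theta_v$. The spectral sequence of the finite weight filtration degenerates for degree reasons. Hence the cohomology of $\partial'$ has associated graded $H(N)[t_{p+1},\dots,t_d]$, and is torsion free over $\K[t_{p+1},\dots,t_d]$. Since $[\partial',\xi_v]=y_{v+1}+t_vy_v$, we have
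\[
\Big[\partial',\sum_{v=p+1}^d(-1)^vt_{v+1}\cdots t_d\,\xi_v\Big]=\pm\, t_{p+1}\cdots t_d\,f .
\]
So $f$ acts by zero on this cohomology, hence also on $H(N)$, a contradiction.
\end{proof}

Let $G$ be the list of central cocycles $x_1,\dots,x_p,y_1,\dots,y_d$ of $C$. It contains $x_0=y_1$. The Koszul complex on $G$ gives twisted complexes
\[
\Kos_k=\bigoplus_{J\subset G}O_{k-\wt(J)}[\,|J|\,]\;\in\;\Tw C^\to .
\]
Let $\cN$ be the triangulated subcategory that they generate.

\begin{proposition}\label{prop:loc}
Let $\Phi:C^\to\to\cG$ be an $A_\infty$-functor which is bijective on objects and a quasi-isomorphism on $\hom(O_j,O_k)$ for all $j<k$. If $\Phi(\Kos_k)\cong0$ for all $k$, then $\Phi$ induces a quasi-equivalence $\Tw C^\to/\cN\to\Tw\cG$.
\end{proposition}

\begin{proof}
The functor factors through the quotient \cite{drinfeld}, and it suffices to check full faithfulness on a pair $O_j,O_k$. In the quotient, $\Hom^*(O_j,O_k)$ is the filtered colimit of $\Hom^*(Y,O_k)$ over all $Y\to O_j$ with cone in $\cN$.

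The Koszul complex on the $r$-th powers of the elements of $G$ lies in $\cN$, by the octahedral axiom. It is the cone of a map $O_j^{(r)}\to O_j$, where $O_j^{(r)}$ is built from objects $O_i$ with $i\leq j-r$. For $M\in\cN$ and $i\ll0$ we have $\Hom^*(O_i,M)=\Hom^*(\Phi O_i,\Phi M)=0$. Therefore $O_j^{(r)}\to O_j$ factors through any given $Y\to O_j$ once $r$ is large, and these maps are cofinal. For large $r$,
\[
\Hom^*(O_j^{(r)},O_k)=\Hom^*(\Phi O_j^{(r)},\Phi O_k)=\Hom^*(\Phi O_j,\Phi O_k).\qedhere
\]
\end{proof}

\subsection{The boundary of a birational cobordism}

Let $\mathbb G_m$ act on $\mathbb A^{d+1}$ with weights $a_0,\dots,a_d$, and put
\[
X=\big[(\mathbb A^{d+1}\setminus\{x_0=\dots=x_p=0\})/\mathbb G_m\big].
\]
It contains the exceptional locus $E=\{x_{p+1}=\dots=x_d=0\}\cong\PP(a_0,\dots,a_p)$ and the toric boundary $D=\{x_0\cdots x_d=0\}$. The semi-orthogonal component $\mathcal T^B_{\mathbf a}\subset D^b(X)$ attached to the cobordism is generated by $\cO_E(k)$ for $0\leq k<b_d$; see \cite{bfk} and \cite[Section~2.2]{kerr}. Write $K(k)$ for the derived restriction of $\cO_E(k)$ to $D$. Let $\cB$ be the full DG subcategory of $\Perf(D)$ on the objects $K(k)$, $k\in\Z$.

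\begin{theorem}\label{thm:B}
There is a quasi-isomorphism $C^\to\to\cB^\to$, and it induces a quasi-equivalence $\Tw C^\to/\cN\to\Tw\cB$. The split closure of $\Tw\cB$ is $\Perf_E(D)$.
\end{theorem}

\begin{proof}
Let $Q=\K[x_0,\dots,x_d]$ and $\bar Q=Q/(x_0\cdots x_d)$. The sheaf $\cO_E$ is resolved by the Koszul complex $K_Q=Q\otimes\Lambda(\psi_{p+1},\dots,\psi_d)$, with $\partial\psi_v=x_v$. Put $\bar K=K_Q\otimes_Q\bar Q$. The assignments
\[
\theta_v\mapsto\frac{\partial}{\partial\psi_v},\qquad \xi_v\mapsto x_0\cdots x_{v-1}\psi_v,\qquad y_v\mapsto x_0\cdots x_{v-1}
\]
respect the relations and the differential, so they define $C\to\End_{\bar Q}(\bar K)$. This is an isomorphism if $q=0$.

If $q>0$, the cohomology of $\End_Q(K_Q)$ is $S\otimes\Lambda(\theta_{p+1},\dots,\theta_d)$, and $x_0\cdots x_d$ is the boundary of $x_0\cdots x_{d-1}\psi_d$. The long exact sequence for multiplication by $x_0\cdots x_d$ then shows that the cohomology of $\End_{\bar Q}(\bar K)$ is free over that algebra, on $1$ and the image of $\xi_d$. By Lemma~\ref{lem:HC}, our map is a quasi-isomorphism.

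Compute morphisms on $D$ with the \v{C}ech complex of the cover $\{x_i\neq0\}_{i\leq p}$. We obtain a DG functor $C^\to\to\cB$. The cone of $C_{k-j}\to\hom(K(j),K(k))$ is, up to shift, the weight $k-j$ part of the local cohomology of $C$ at $(x_0,\dots,x_p)$. By Lemma~\ref{lem:HC}, $H(C)$ has a finite resolution by free $S$-modules with generators of weight at most $V$. The local cohomology of $S$ lies in weights at most $-V$. Hence the cone is acyclic for $k>j$.

The elements of $G$ have no common zero on $D$, so $\Kos_k$ is sent to an acyclic complex, and Proposition~\ref{prop:loc} applies. Finally, $D$ is the quotient of a quasi-affine scheme by $\mathbb G_m$, so the $\cO_D(k)$ are compact generators of its derived category. A complex which is supported on $E$ and right orthogonal to all $K(k)$ therefore vanishes. Since a set of compact generators split-generates the compact objects \cite{neeman}, the last assertion follows.
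\end{proof}

\begin{example}
If $q=0$, then $X=E$ is a weighted projective space, $K(k)=\cO_D(k)$, and $C=\K[x_0,\dots,x_d]/(x_0\cdots x_d)$.
\end{example}

\begin{example}
For $\mathbf a=(1,1,-1,-1)$, $X$ is the blow-up of $\mathbb A^2$ at a point. The differential of $C$ vanishes, and its two odd generators satisfy $\theta\xi+\xi\theta=x_0x_1$. In $R$ they anticommute.
\end{example}

\begin{example}
For $\mathbf a=(1,1,1,-1,-1,-1)$, $X$ is the total space of $\cO_{\PP^2}(-1)^{\oplus2}$, the local model of a fourfold flip. Here $H(C)=R$, but $C^\to_n$ is not formal for $n\geq4$.
\end{example}

\section{$A$-model}\label{sec:A}

\subsection{Circuit LG models}\label{sec:circuit}

Consider the pair of pants and the circuit potential
\[
P=\Big\{[Z_0:\dots:Z_{d+1}]:\sum Z_i=0,\ Z_i\neq0\Big\},\qquad W=\prod_{i=0}^{d+1}(Z_i/a_i)^{a_i}.
\]
The only critical point is $o=[a_0:\dots:a_{d+1}]$. It is nondegenerate \cite[Lemma~1]{kerr}, and we have scaled $W$ so that $W(o)=1$. We use the volume form $\eta=\bigwedge_{v=1}^d\mathrm d\log(Z_v/Z_0)$, and the form $\eta/\mathrm d\log W$ on the fibers.

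Let $\phi_0=\sum_{i<j}(\log|Z_i/Z_j|)^2$. Call a K\"ahler form $\mathrm{dd}^c\phi$ on $P$ \textbf{admissible} if $\phi=c\phi_0+c'$ outside a compact set, with $c>0$. At infinity, such a form extends to a Hermitian metric on the logarithmic tangent bundle of the closure $\PP^d$. The form $\mathrm d\log W$ has nonzero residue along every boundary component. So the metric is complete, $|\mathrm d\log W|$ is bounded below at infinity, and parallel transport is defined away from $o$.

For $s\in\R$, put $\lambda_s=-1+2\pi\ii s$, and let $\Delta_s$ be the thimble over the path $t\mapsto\exp(t\lambda_s)$, $0\leq t\leq1$. Choose gradings and spin structures on the $\Delta_s$ continuously in $s$. For $k\in\Z$, the boundary $L_k=\partial\Delta_k$ is an exact Lagrangian brane in $F=W^{-1}(e^{-1})$.

\begin{definition}
The category $\cF$ is the full $A_\infty$-subcategory of the Fukaya category of $F$ on the objects $L_k$, $k\in\Z$.
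\end{definition}

Perturbation data are taken to be compactly supported perturbations of the complex structure, so that curves are confined by the maximum principle. By \cite[Proposition~2]{kerr}, $\Tw\cF^\to_n$ is the $n$-unfolded Fukaya-Seidel category of $W$, that is, the Fukaya-Seidel category of its pullback along $z\mapsto z^n$. The category $\mathcal T^A_{\mathbf a}$ is the case $n=b_d$.

\begin{theorem}\label{thm:A}
Let $d\geq2$, let $\mathbf a$ have any signature $(p,q)$, and let $\K$ be any field.
\begin{enumerate}
\item[(i)] There is a quasi-isomorphism $C^\to\simeq\cF^\to$ taking $O_k$ to $L_k$.
\item[(ii)] There is a quasi-equivalence $\cF\simeq\cB$ taking $L_k$ to $K(k)$, compatible with the functors from $C^\to$. In particular, the $L_k$ split-generate a category equivalent to $\Perf_E(D)$.
\end{enumerate}
\end{theorem}

Multiplying $\eta$ by a Laurent monomial, as is allowed in \cite{kerr}, changes the degree of each generator by twice a winding number and leaves the structure constants unchanged. So part (i) covers those gradings as well. Combining it with Lemma~\ref{lem:HC} and Proposition~\ref{prop:sharp} gives the following.

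\begin{corollary}
For every $n\geq1$, the $n$-unfolded Fukaya-Seidel category of $W$ is $\Tw C^\to_n$. One has $\cF^\to_n\simeq R^\to_n$ if and only if $n\leq V$. If $q\geq2$ and $n>V$, then $\cF^\to_n$ is not formal.
\end{corollary}

\begin{corollary}
There is an equivalence $\mathcal T^A_{\mathbf a}\cong\mathcal T^B_{\mathbf a}$ under which the tautological functor $\mathcal T^A_{\mathbf a}\to\Tw\cF$ becomes restriction from $X$ to $D$.
\end{corollary}

\begin{proof}
Apply the local cohomology argument of Theorem~\ref{thm:B} to $K_Q$. For $|k-j|<b_d$, it shows that morphisms from $\cO_E(j)$ to $\cO_E(k)$ on $X$ are computed by the weight $k-j$ part of $\End_Q(K_Q)$. So the generators of $\mathcal T^B_{\mathbf a}$ form an exceptional collection. As $x_0\cdots x_d$ has weight $b_d$, restriction to $D$ identifies their directed category with $\cB^\to_{b_d}$. Now apply Theorem~\ref{thm:A}(ii).
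\end{proof}

\subsection{Circuit potentials as products}\label{sec:product}

Put $\sigma_v=Z_0+\dots+Z_v$, and let $H_v=\{\sigma_v=0\}\subset P$ for $1\leq v\leq d-1$. Let $P^\circ$ and $F^\circ$ be the complements of these divisors in $P$ and $F$. The functions $z_v=\sigma_{v-1}/\sigma_v$, $1\leq v\leq d$, give an isomorphism
\[
P^\circ\cong\Sigma_1\times\dots\times\Sigma_d,\qquad \Sigma_v=\C\setminus\{0,1\}.
\]
Since $1-z_v=Z_v/\sigma_v$, we have
\begin{equation}\label{eq:product}
W=\prod_vW_v(z_v),\quad W_v=c_vz^{b_{v-1}}(1-z)^{a_v},\quad \eta=\pm\bigwedge_v\eta_v,\quad\eta_v=\frac{\mathrm dz}{z(1-z)} .
\end{equation}
The constant $c_v$ is chosen so that $W_v=1$ at its critical point $o_v=b_{v-1}/b_v$. Each $z_v$ extends to a map $P\to\PP^1$. Near a point lying on $H_v$ and on no other $H_w$, the functions
\begin{equation}\label{eq:coords}
1/z_v,\qquad z_vz_{v+1},\qquad z_w\quad(w\neq v,v+1)
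\end{equation}
are coordinates. The first vanishes on $H_v$ and the second is nonzero.

Give each $\Sigma_v$ the complete K\"ahler form with potential $(\log|z|)^2+(\log|1-z|)^2$, and let $\omega^\circ$ be the product form on $P^\circ$.

\begin{lemma}\label{lem:kahler}
Up to quasi-isomorphism, $\cF$ is independent of the admissible form. Given a compact subset of $P$, any K\"ahler form $\mathrm{dd}^c\phi$ on $P$ agrees near it with an admissible form. Given a compact subset of $P^\circ$, the same is true of $\omega^\circ$.
\end{lemma}

\begin{proof}
After rescaling, the potentials of two admissible forms differ by a constant at infinity. Interpolate them linearly. Moser's argument gives a compactly supported isotopy of $F$, after which each vanishing cycle moves by an exact Lagrangian isotopy. This proves the first statement.

For the second, suppose the compact set lies in $\{\phi_0<r\}$. On $\{\phi_0\leq r+2\}$, take the regularized maximum \cite[Lemma~I.5.18]{demailly} of $\phi$ and $c(\phi_0-r-1)$, with $c$ large. Elsewhere use $c(\phi_0-r-1)$.

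For the third, extend the area form from a large compact part of $\Sigma_v$ to an area form on $\PP^1$. It has a potential $\phi_v$ on $\C$ of logarithmic growth. For large $M$, the function
\[
\sum_v\phi_v(z_v)+M\sum_{v<d}\log|\sigma_v/Z_0|
\]
is strictly plurisubharmonic on $P^\circ$ and tends to $-\infty$ along every $H_v$. Its regularized maximum with $\phi_0-M'$, for large $M'$, is a K\"ahler potential on $P$ which induces $\omega^\circ$ near the compact set. Apply the second statement.
\end{proof}

The set $U\subset P^\circ$ on which $e^{-1}\leq|W_v|\leq1$ for all $v$ is compact. From now on, we fix an admissible form which equals $\omega^\circ$ near $U$.

\subsection{One-dimensional case}\label{sec:1d}

Fix $v$. The only critical values of $W_v:\PP^1\to\PP^1$ lie in $\{0,1,\infty\}$, so $\{|W_v|=1\}$ is a figure eight with node $o_v$. Its complement consists of three discs, centered at $0$, $1$ and $\infty$. On each of them, $W_v$ is a power of a conformal coordinate. Call a disc \textbf{inner} if $|W_v|<1$ on it, and \textbf{outer} otherwise.

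Orient the two lobes of the figure eight so that $\arg W_v$ increases. They freely generate $\pi_1(\Sigma_v,o_v)$, and we call them \textbf{letters}. The weight of a letter is the winding number of $W_v$ along it. There are two cases.
\begin{itemize}
\item If $v\leq p$, the lobes bound the inner discs at $0$ and $1$. We name them $y_v$ and $x_v$, give them degree $0$, and put $C_v=\K[x_v,y_v]/(x_vy_v)$.
\item If $v>p$, the lobes bound the outer discs at $1$ and $\infty$. We name them $\theta_v$ and $\xi_v$, give them degrees $1$ and $-1$, and put $C_v=\K\langle\theta_v,\xi_v\rangle/(\theta_v^2,\xi_v^2)$.
\end{itemize}
The weights agree with those of the elements of $C$ with the same names. A \textbf{word} is a nonzero monomial of $C_v$, including $1$. Distinct words define distinct elements of $\pi_1(\Sigma_v,o_v)$.

Let $\alpha_s\subset\Sigma_v$ be the smooth arc through $o_v$ along whose two branches $W_v=\exp(t\lambda_s)$, $t\geq0$. We call $t$ the \textbf{depth}. Grade the arcs with respect to $\eta_v$, continuously in $s$.

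\begin{proposition}\label{prop:1d}
Let $s<s'<s''$.
\begin{enumerate}
\item[(i)] The arcs $\alpha_s$ and $\alpha_{s'}$ are transverse. Assign to an intersection point the loop which goes to it from $o_v$ along $\alpha_{s'}$ and returns along $\alpha_s$. This is a bijection onto the words and preserves degrees. A word of weight $w$ lies at depth $w/(s'-s)$.
\item[(ii)] Points $g\in\alpha_s\cap\alpha_{s'}$ and $g'\in\alpha_{s'}\cap\alpha_{s''}$ are the inputs of a holomorphic triangle in $\Sigma_v$ if and only if $g'g\neq0$. The triangle, possibly constant, is unique and regular. The orientation lines can be trivialized continuously in $(s,s')$ so that these triangles compute the product of $C_v$.
\item[(iii)] Consider holomorphic polygons in $\Sigma_v\cup\{\infty\}$ with a single simple pole and output $1$. If $v\leq p$, there is exactly one triangle with inputs $x_v,y_v$ in a prescribed order. If $v>p$, there is exactly one strip with input $\xi_v$, up to translation. These are regular, and their boundaries run along the arcs without backtracking.
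\end{enumerate}
\end{proposition}

\begin{proof}
The universal cover of a punctured inner disc is the left half plane, with coordinate $\log W_v$. Mark the points of the imaginary axis lying over $o_v$. The segments between marks spell exactly the words, and a word of weight $w$ has length $2\pi w$. The branches of $\alpha_s$ lift to rays issuing from the marks in direction $\lambda_s$. Two rays $\beta+t\lambda_s$ and $\beta'+t\lambda_{s'}$ meet if and only if $\beta-\beta'=2\pi\ii w$ with $w\geq0$, and then $t=w/(s'-s)$. This proves (i), apart from the degrees.

A nontrivial word $g$ thus determines a Euclidean triangle $\Omega_g$, whose base is the segment spelling $g$ and whose apex is the intersection point. For $v>p$, the union of $\Omega_{\xi_v}$ with the disc at $\infty$ is an embedded bigon with input $\xi_v$ and output $1$. Both corners are convex, since the flat angle at $o_v$ is less than $2\pi$ and angles are halved there.

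To find the degrees, note that $\eta_v=-\mathrm d\log W_v/(b_v(z-o_v))$, and that $\arg(z-o_v)$ is single valued on each inner disc. Also, $\lambda_{s'}$ is obtained from $\lambda_s$ by a clockwise rotation through less than $\pi$. Hence $o_v$ has degree $0$, as does any intersection of a branch of $\alpha_s$ with the corresponding branch of $\alpha_{s'}$. This accounts for all words if $v\leq p$, and for those of even length if $v>p$. The degree of a word of odd length depends only on which branches meet, and the two possibilities give opposite values. The bigon has index $1$ and $\eta_v$ is regular and nonzero at $\infty$. So $\xi_v$ has degree $-1$, and $\theta_v$ has degree $1$.

For (ii), lift to the universal cover of $\Sigma_v$. By (i), lifts of two different arcs meet at most once. The inputs determine lifts of the three arcs, and the first and third meet exactly when $g'g$ is a word. In that case we may use three rays in one half plane. They bound a Euclidean triangle, possibly a point. Its sides occur in counterclockwise order because the directions turn clockwise. Any holomorphic triangle with these inputs has multiplicity one over this region and zero elsewhere, so it is the Riemann map. A Cauchy-Riemann operator on a line bundle over a disc is injective or surjective, so index zero implies regularity.

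Trivialize the orientation lines over the contractible set $\{s<s'\}$. By regularity, the sign of each triangle is independent of $(s,s',s'')$. We obtain an associative product on the span of the words which agrees with that of $C_v$ up to signs. Orient $1$ so that it is the unit, and orient each word as the product of its letters. All signs then become positive.

For (iii), the corners determine the boundary of the polygon as a chain. Since it misses $0$, they also determine its multiplicities. If $v>p$, it must therefore be the Riemann map onto the bigon above. If $v\leq p$, the words remain distinct in $\pi_1(\Sigma_v\cup\{\infty\})\cong\Z$. So lifts of the arcs to the universal cover of this cylinder again meet at most once, and there is at most one triangle. It exists, and is formed by $\Omega_{x_v}$, $\Omega_{y_v}$ and the disc at $\infty$. Regularity follows as before.
\end{proof}

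\subsection{Holomorphic discs}\label{sec:discs}

For the form $\omega^\circ$, the horizontal lift of a path satisfies
\begin{equation}\label{eq:lift}
\frac{\mathrm d}{\mathrm dt}\log W_v=\rho_v\,\frac{\mathrm d}{\mathrm dt}\log W,\qquad
\rho_v=\frac{|\mathrm d\log W_v|^2}{\sum_w|\mathrm d\log W_w|^2}\geq0,\qquad\sum_v\rho_v=1.
\end{equation}
Consequently $\Delta_s$ is the part of the product of the arcs $\alpha_s\subset\Sigma_v$ on which the depths sum to at most $1$. All of these thimbles lie in $U$, so they are also the thimbles for our admissible form.

Let $C^\circ=C_1\otimes\dots\otimes C_d$ be the graded tensor product. By Proposition~\ref{prop:1d}(i), $L_j$ and $L_k$ are transverse for $j<k$. Their intersection points are the tuples of words of total weight $k-j$, which form a basis of $C^\circ_{k-j}$. Degrees agree, because the corresponding intersection in the $\log W$ plane has degree $0$.

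Choose all perturbation data to be supported in a small neighborhood of $U\cap F$, with zero Hamiltonian in the Floer data for $j<k$. Transversality can be achieved in this way, because every disc has its boundary in $U$. A disc $u$ then has intersection numbers $n_v=u\cdot H_v\geq0$, which all vanish exactly when $u$ lies in $F^\circ$. Counting only the latter discs defines a second category $\cF^\circ$ with the same generators. It is the full subcategory on the $L_k$ of the Fukaya category of $(F^\circ,\omega^\circ)$.

Let $\Gamma=H_1(P^\circ;\Z)$. It is free on the $2d$ letters, and we put $[y_v]=[\theta_v]+[\xi_v]$ for $v>p$. Any generator $g$ of $\hom(L_j,L_k)$ has a \textbf{class} $[g]\in\Gamma$, given by going from $o$ to $g$ in $\Delta_k$ and returning in $\Delta_j$. The thimbles are contractible, so a disc with inputs $g_1,\dots,g_l$ and output $g_0$ satisfies
\begin{equation}\label{eq:class}
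[g_0]=[g_1]+\dots+[g_l]+\sum_vn_v\kappa_v .
\end{equation}
Here $\kappa_v$ is the meridian of $H_v$. By \eqref{eq:coords},
\[
\kappa_v=\begin{cases}[y_{v+1}]-[x_v]-[y_v]& v\leq p,\\ [y_{v+1}]-[\xi_v]& v>p.\end{cases}
\]
These classes are linearly independent. In $\cF^\to$, the degree of a generator is a linear function of its class. This function takes the value $0$ on $\kappa_v$ for $v\leq p$, and $1$ for $v>p$. Hence every disc contributing to the operation $\mu^l$ of $\cF^\to$ satisfies
\begin{equation}\label{eq:index}
2-l=\sum_{v>p}n_v .
\end{equation}
In particular $\mu^l=0$ for $l\geq3$, and we regard $\cF^\to$ as a DG category.

We will count discs for the unperturbed complex structure. A regular moduli space gives the correct structure constant, provided that no strip can break off in a one-parameter family of perturbation data. Note that for any such data, there is no nonconstant strip in $F^\circ$ between $L_j$ and $L_k$ with $j<k$. Indeed, the Lagrangians are exact, and distinct generators give distinct elements of $\pi_1(P^\circ,o)$.

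\begin{proposition}\label{prop:open}
The category $(\cF^\circ)^\to$ is isomorphic to $(C^\circ)^\to$.
\end{proposition}

\begin{proof}
Only $\mu^2$ can be nonzero, and no breaking is possible. A holomorphic triangle in $F^\circ$ has as components triangles in the $\Sigma_v$. Conversely, take such a tuple $u$, whose inputs lie in $F^\circ$. A branch of $\log W\circ u$ sends all corners to $-1$, and sends each side into a line through $-1$. It is therefore constant, and $u$ lies in $F^\circ$.

The linearized operator in $P^\circ$ is the direct sum of those of the components, so it is invertible. It is also an extension of the invertible operator for the constant triangle in the $\log W$ plane by the operator in $F^\circ$. Hence $u$ is regular in $F^\circ$. The spin structure on a thimble is unique, so it is the product one. Orientation lines are multiplicative in both decompositions, with the Koszul sign rule. The result now follows from Proposition~\ref{prop:1d}(ii).
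\end{proof}

We use a letter to denote the generator whose other components are all $1$.

\begin{proposition}\label{prop:divisor}
Let $1\leq v\leq d-1$, and consider discs with $n_v=1$ and $n_w=0$ for $w\neq v$. Take as inputs $x_v,y_v$ in either order if $v\leq p$, and $\xi_v$ alone if $v>p$. These discs contribute
\[
\pm y_{v+1}\quad\text{if }v+1\leq p,\qquad\pm\theta_{v+1}\xi_{v+1}\pm\xi_{v+1}\theta_{v+1}\quad\text{if }v+1>p.
\]
The signs do not depend on the index of the source object $L_k$.
\end{proposition}

\begin{proof}
By \eqref{eq:class} the output has class $[y_{v+1}]$, so it is one of the listed words. Any strip which breaks off must carry the intersection with $H_v$. If $v>p$, the rest would be a nonconstant strip in $F^\circ$. If $v\leq p$, the breaking would occur at a generator of class $[x_v]+\kappa_v$, $[y_v]+\kappa_v$ or $[x_v]+[y_v]$. None of these exists, so we may count unperturbed discs.

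Let $u$ be such a disc, and put $u_w=z_w\circ u$. For $w\neq v,v+1$, the map $u_w$ lies in $\Sigma_w$ and has all corners at $o_w$, so it is constant. The map $u_v$ is the unique polygon of Proposition~\ref{prop:1d}(iii). The equation of $F$ now reads
\[
W_{v+1}\circ u_{v+1}=\varphi,\qquad\text{where }\varphi=e^{-1}/(W_v\circ u_v).
\]
The function $\varphi$ is holomorphic. Its only zero is at the pole of $u_v$, and has order $b_v$. The inputs of $u_v$ have depth $1$, so its boundary has depth at most $1$. Hence $|\varphi|<1$ in the interior.

Since $u_{v+1}$ vanishes at the pole of $u_v$, it takes values in the inner disc at $0$. There $W_{v+1}$ is the $b_v$-th power of a coordinate, so $u_{v+1}$ is a $b_v$-th root of $\varphi$. At the first input $\varphi=1$, and the root must be a boundary point of that disc lying over $o_{v+1}$. There is one such point if $v+1\leq p$, and there are two otherwise.

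Conversely, take any such root. On a side labelled by $L_j$ we have $W_v\circ u_v=\exp(t\lambda_j)$, and so $\varphi=\exp((1-t)\lambda_j)$. The root thus follows the branch of $\alpha_j$ issuing from the chosen point, at depth $1-t$. By \eqref{eq:coords}, the tuple $(u_w)$ extends across the pole to a map into $F$ with the required boundary conditions. The different choices give the different listed outputs. So each output occurs exactly once.

To check regularity, differentiate the functions $z_w$, $w\neq v+1$. By \eqref{eq:coords}, this gives a surjection $u^*TP\to\bigoplus_{w\neq v+1}u_w^*T\PP^1$, compatible with the boundary conditions. The operator on the quotient is surjective. Its index is $0$ for a triangle and $1$ for a strip, which by \eqref{eq:index} is also the index of $u$ in $P$. The kernel is thus a line bundle whose operator has index zero, and is invertible. So $u$ is regular in $P$. The operator in the $\log W$ plane is invertible, so $u$ is regular in $F$ as well.

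Finally, replace every $L_j$ by $\partial\Delta_{j+s}$, for $0\leq s\leq1$. The discs just found, and the trivializations of the orientation lines, vary continuously with $s$. The discs remain regular, so their signs are constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

We first compute the directed category.

\begin{claim}\label{claim:directed}
With the choices above, $\cF^\to$ is isomorphic to $C^\to$.
\end{claim}

\begin{proof}
Each basis element of $C^\circ$ defines a morphism out of every $L_k$. The identities below hold for all $k$. Generators have classes with nonnegative coordinates in the basis of letters. Suppose a disc has some $n_v>0$, and take the smallest such $v$. If $v\leq p$, then \eqref{eq:class} forces both $x_v$ and $y_v$ to occur in the inputs. Together with \eqref{eq:index}, this has three consequences.
\begin{enumerate}
\item[(a)] The product of two basis elements is their product in $C^\circ$, unless $x_v$ and $y_v$ both occur in them for some $v\leq p$.
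\item[(b)] For $v\leq p$, the products $x_vy_v$ and $y_vx_v$ come only from the discs of Proposition~\ref{prop:divisor}, and vanish if $v=d$. Indeed $n_v=1$, and $n_w>0$ for some $v<w\leq p$ would make the $x_w$ coordinate negative.
\item[(c)] The differential vanishes on all letters except the $\xi_v$ with $v<d$. On those it comes only from the discs of Proposition~\ref{prop:divisor}.
\end{enumerate}
By (a), letters from different factors graded-commute, and $\theta_v^2=\xi_v^2=0$. For $v>p$, define $y_v=\theta_v\xi_v+\xi_v\theta_v$. It commutes with every letter. Put $y_{d+1}=0$.

Let $v\leq p$ and $v<d$, and write $Y=x_vy_v$ and $Y'=y_vx_v$. By (b), these are combinations of words in the factor $v+1$, with coefficients independent of $k$. Associativity gives $Yx_v=x_vY'$, so $Y=Y'$ by (a). If $v+1\leq p$, then $Y=\pm y_{v+1}$. If $v+1>p$, then $\theta_{v+1}$ commutes with $x_v$ and $y_v$, and hence with $Y$. This forces the two signs in Proposition~\ref{prop:divisor} to agree, so again $Y=\pm y_{v+1}$.

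Let $p<v<d$. Applying the differential to $\xi_v\theta_{v+1}+\theta_{v+1}\xi_v=0$ shows that $\partial\xi_v$ commutes with $\theta_{v+1}$. So $\partial\xi_v=\pm y_{v+1}$.

Proceed in increasing order of $v$, changing the sign of the letter $y_{v+1}$ or $\theta_{v+1}$ where necessary. We obtain
\[
x_vy_v=y_vx_v=y_{v+1}\quad(v\leq p),\qquad \partial\xi_v=y_{v+1}\quad(v>p).
\]
With $x_0=y_1$, all the relations of $C$ now hold, and we have a DG functor $C^\to\to\cF^\to$. These same relations show that $C$ is spanned by the ordered products of one word from each factor. By (a), the functor takes those products to the basis of intersection points, up to sign. It is therefore an isomorphism.
\end{proof}

This proves part (i). For part (ii) we need one fact about the morphisms in the reverse direction.

\begin{claim}\label{claim:koszul}
Each $\Kos_k$ is isomorphic to zero in $\Tw\cF$.
\end{claim}

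\begin{proof}
It suffices to show that $\hom(L_j,\Kos_k)$ is acyclic for every $j$. The elements of $G$ are combinations of generators which are homogeneous for $\Gamma$ and central in $C^\circ$. So the same formula defines a twisted complex over $\cF^\circ$, which is $\Gamma$-graded once its summands are suitably shifted. By \eqref{eq:class}, the differential on the finite dimensional space $\hom(L_j,\Kos_k)$ is that of $\cF^\circ$, plus terms which add a nonzero nonnegative combination of the $\kappa_v$ to the class. As the $\kappa_v$ are independent, a filtration argument reduces us to proving acyclicity in $\cF^\circ$. We work there from now on.

Write $T_LY$ for the cone of $\hom(L,Y)\otimes L\to Y$. Take $m\ll0$, and put
\[
Y_l=T_{L_m}T_{L_{m+1}}\cdots T_{L_{l-1}}L_l,\qquad m\leq l\leq k .
\]
Only morphisms of the directed category occur here. In that category, the $Y_l$ form the exceptional collection dual to $L_m,\dots,L_k$. Thus $\Kos_k$ is an iterated cone of the objects $M_l\otimes Y_l$, where $M_l$ is the cohomology of the directed morphisms from $L_l$ to $\Kos_k$ \cite[Section~5]{seidel}.

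The space $M_l$ is the weight $k-l$ part of the Koszul homology of $C^\circ$ with respect to $G$. This homology is finite dimensional, because $C^\circ$ is a finite module over the polynomial ring on $G$. So only finitely many $l$ and finitely many classes occur in the $M_l$, independently of $m$. Since $\Kos_k$ does not depend on $m$, it remains to prove the following assertion.
\begin{quote}
$(*)$ For fixed $j$ and $l$, the classes in which $\Hom^*(L_j,Y_l)$ is nonzero leave every bounded subset of $\Gamma$ as $m\to-\infty$.
\end{quote}

We use Seidel's theorem \cite[Theorem~17.16 and Corollary~17.17]{seidel}. It states that for a framed exact Lagrangian sphere $L$, with the bounding spin structure if it is a circle, the Dehn twist $\tau_L(Y)$ is isomorphic to $T_LY$. Parallel transport for $\omega^\circ$ is defined away from $o$, since the metric is complete and $|\mathrm d\log W|$ is bounded below at infinity.

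In the $\log W$ plane, $L_l$ is the vanishing cycle of the segment from $-2\pi\ii l$ to $-1$. Put $h=2\pi(\frac12-m)$. By Seidel's theorem and the Picard-Lefschetz formula, $Y_l$ is isomorphic to the vanishing cycle of the polygonal path
\[
-2\pi\ii l\;\longrightarrow\;1+\ii h\;\longrightarrow\;-1+\ii h\;\longrightarrow\;-1 ,
\]
which passes to the right of the critical values with indices $l-1,\dots,m$. The path for $L_j$ is homotopic to
\[
-2\pi\ii j\;\longrightarrow\;-1+\ii h\;\longrightarrow\;-1 .
\]
The last segments coincide, so we may compare the two vanishing cycles in the fiber over $-1+\ii h$. Each of their intersection points has a class in $\Gamma$, defined using the two thimbles. By compactness, only finitely many classes arise.

The space $\Hom^*(L_j,Y_l)$ is supported in these classes. To see this, apply Seidel's theorem in a finite abelian cover of $P^\circ$. Each thimble lifts to disjoint thimbles, and the monodromy about a critical value is the product of the twists along all the lifts. Disjoint lifts have zero Floer cohomology. This gives the statement modulo any finite index subgroup of $\Gamma$, and hence in $\Gamma$ itself.

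Consider the loop attached to an intersection point, formed from horizontal lifts. By \eqref{eq:lift}, its projection to $\Sigma_v$ has three parts.
\begin{enumerate}
\item[1.] It leaves $o_v$ within one outer disc, and $\arg W_v$ changes by $r'_vh+O(1)$, for some $r_v'\in[0,1]$.
\item[2.] It moves with $\arg W_v$ constant and $|W_v|$ monotone, so it meets at most two discs.
\item[3.] It returns to $o_v$ within one inner disc, and $\arg W_v$ changes by $-r_vh+O(1)$, where $r_v\geq0$ and $\sum_vr_v=1$.
\end{enumerate}
All error terms are bounded independently of $m$ and of the point. Integrating $\mathrm d\arg z$ and $\mathrm d\arg(1-z)$ assigns to any path a vector in $H_1(\Sigma_v;\R)$. On each disc, these forms differ from multiples of $\mathrm d\arg W_v$ by differentials of bounded functions. So a path in the disc at the puncture $c$ has vector $\delta\cdot e_c+O(1)$. Here $\delta$ is the change in $\arg W_v$, and $e_c$ is a fixed nonzero multiple of the loop around $c$.

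The class of our loop in the $v$-th factor is therefore
\[
h\,(r'_ve_{c'}-r_ve_c)+O(1),
\]
where $c'$ is a pole of $W_v$ and $c$ is a zero. Loops around two different punctures of $\Sigma_v$ are linearly independent, and $r_v\geq1/d$ for some $v$. Hence the class has norm at least $\varepsilon h-O(1)$, for a constant $\varepsilon>0$. This proves $(*)$ and the claim.
\end{proof}

By Claims~\ref{claim:directed} and~\ref{claim:koszul}, Proposition~\ref{prop:loc} applies to the functor $C^\to\cong\cF^\to\to\cF$. Together with Theorem~\ref{thm:B}, it gives quasi-equivalences
\[
\Tw\cF\;\longleftarrow\;\Tw C^\to/\cN\;\longrightarrow\;\Tw\cB ,
\]
which take $O_k$ to $L_k$ and to $K(k)$ respectively. This proves part (ii), and completes the proof of Theorem~\ref{thm:A}. \qed

\end{document}
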